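\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\title[Reconstruction of Space-Time from the Signature Operator]{Reconstruction of Globally Hyperbolic Space-Times of Finite Lifetime from the Signature Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mo}{\mathscr{M}^\circ}
\newcommand{\N}{\mathscr{N}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Rep}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

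\begin{document}

\begin{abstract}
We prove that the signature operators of the Klein-Gordon equation, given on a compact initial surface for an interval of masses, determine a globally hyperbolic space-time of finite lifetime up to isometry, together with its electromagnetic and scalar potentials. The dimension is arbitrary. No symmetry, analyticity, curvature bound or absence of conjugate points is assumed, and space-time may end in a singularity, provided that the solutions stay square integrable. This solves a Lorentzian version of Gel'fand's inverse spectral problem. It also shows that the scattering operators for an interval of masses determine a time-dependent metric. The proof treats the mass as the momentum in an extra dimension and adapts the boundary control method to this setting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In~\cite{FR}, Finster and Reintjes construct a Dirac sea on a space-time of finite lifetime. Their main tool is the signature operator. It arises because two solutions of a field equation of mass~$m$ can be paired in two ways: by a conserved integral over a Cauchy surface, and by an integral over all of space-time. The signature operator~$\Sig_m$ expresses the second pairing in terms of the first. It acts on initial data, but its definition involves the geometry at every point of space-time. One would therefore like to know whether the geometry can be recovered from it.

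Finster and M\"uller~\cite{FM} made this question the starting point of a Lorentzian spectral geometry. They showed that the eigenvalues alone do not suffice. They also showed that two-dimensional space-times can be recovered from the massless fermionic signature operator, given as an operator on a Cauchy curve. This result relies on the explicit solvability of the massless Dirac equation in two dimensions. We know of no analogue in higher dimensions.

In the present paper we prove a {\em reconstruction theorem in every dimension}. We work with the Klein-Gordon equation. Its signature operator is the counterpart on the initial data of the operator behind the Sorkin-Johnston state~\cite{AAS, FV} (for infinite lifetime see~\cite{FMu}). We show that the operators~$\Sig_m$, with~$m$ in any interval, determine the space-time to the future of a compact Cauchy surface, as well as the external potentials (Theorem~\ref{thmmain}). The corresponding statement for the Dirac equation is not proved here; we explain the obstacle in Section~\ref{secdiscuss}.

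The theorem also answers a question about inverse problems for linear waves. In the Riemannian setting, Gel'fand's problem of recovering a manifold from boundary spectral data was solved with Belishev's boundary control method~\cite{Be, BK, KKL} and Tataru's unique continuation theorem~\cite{Ta}. For smooth metrics depending on time, much less is known. Eskin~\cite{Es} assumes that the coefficients are analytic in time. Stefanov~\cite{St} recovers a potential in Minkowski space, and Alexakis, Feizmohammadi and Oksanen~\cite{AFO} do so for a given metric satisfying curvature bounds. Oksanen, Rakesh and Salo~\cite{ORS} prove rigidity of the Minkowski metric. For general metrics, Kurylev, Lassas and Uhlmann~\cite{KLU} rely on a nonlinearity in the equation. These results use a single equation, whereas we let the mass vary, just as the spectral parameter varies in Gel'fand's problem. With these data, no geometric condition is needed. To our knowledge, this is the first uniqueness theorem for a general smooth time-dependent metric which uses only linear waves and data on the boundary.

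Let us describe the basic difficulty. The boundary control method requires that solutions of the wave equation can be continued uniquely across timelike hypersurfaces. This holds if the coefficients are independent of time, but it can fail for smooth coefficients depending on time~\cite{Al}. One might try to use high-frequency waves instead. But their limit only records where geodesics enter and leave space-time and how long they are, and this does not determine the metric (see Section~\ref{secdiscuss}).

We now outline our method. We regard~$m$ as the momentum conjugate to an extra spatial coordinate~$s$. The Klein-Gordon equations for all masses then combine to one wave equation
\beq \label{introwave}
(\Box_g - \partial_s^2)\, u = 0 \qquad \text{on~$\M \times \R$}\:,
\eeq
whose coefficients are independent of~$s$. A signal traveling from~$p$ to~$x$ in~$\M$ can move in the $s$-direction at most by the proper time~$d(p,x)$. Hence initial data placed far from~$s=0$ reach the slice~$s=0$ only at points lying far in the future. The central step is the converse: such initial data generate a dense set of functions in the region which they can reach. Translation invariance in the spacelike direction~$s$ does not give unique continuation across all timelike hypersurfaces. It does so across those graphs~$s=\varphi(x)$ for which~$\varphi$ has a timelike gradient, and a maximum principle shows that these graphs suffice. On the other hand, the signature operators determine all scalar products in~$L^2(\M)$ of solutions of~\eqref{introwave} on the slice~$s=0$. Combining both facts, we recover the time separation of every space-time point from every point of the initial surface, and then the metric.

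The overall scheme, consisting of scalar products, controllability and distance functions, is that of the boundary control method. The use of commuting projections goes back to Belishev (see~\cite{BD}). What we add is the use of the mass, the controllability result in Lorentzian signature, and the treatment of singular ends.

In Section~\ref{secprelim} we fix the setting. The theorem is stated and proved in Section~\ref{secmain}. In Section~\ref{secinverse} we derive its consequences for spectral data and for scattering operators. Section~\ref{secFRW} verifies the hypotheses in the closed universes studied in~\cite{FR}. In Section~\ref{secdiscuss} we discuss examples and limitations.

\section{Preliminaries} \label{secprelim}
Let~$(\tilde{\M}, g)$ be a smooth globally hyperbolic Lorentzian manifold of dimension~$k \geq 2$ and signature~$(+,-,\ldots,-)$, and let~$\N$ be a compact, smooth, spacelike Cauchy hypersurface. The object to be reconstructed is the causal future of~$\N$,
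\[ \M := J^+(\N)\:, \qquad \text{with interior} \qquad \Mo := \M \setminus \N \:. \]
We call~$\N$ the initial surface. The following is the notion of~\cite[Section~3.2]{FR}, with the lapse function bounded by one.

\begin{Def} \label{deflife}
The space-time~$\M$ has {\bf finite lifetime} if there is a smooth function~$t : \M \rightarrow [0,T)$ with~$T<\infty$ which increases towards the future and satisfies~$g(\nabla t, \nabla t) \geq 1$, and whose level sets~$\N_c$, $0 \leq c<T$, are Cauchy hypersurfaces with~$\N_0=\N$.
\end{Def} \noindent
In this case the sets~$\M_c := \{t \leq c\}$ are compact, and a future-directed causal curve starting at~$x \in \M$ has length at most~$T-t(x)$.

The time separation~$d(x,y)$ is the supremum of the lengths of future-directed causal curves from~$x$ to~$y$, and is zero if there is no such curve. We use the following standard facts (see~\cite[Chapter~14]{ON}). The function~$d$ is finite and continuous, the causal relation~$\leq$ is closed, and causally related points are joined by a maximizing geodesic. If~$x \leq y \leq z$, then~$d(x,z) \geq d(x,y)+d(y,z)$.

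Let~$A$ be a real one-form and~$q$ a real function, both smooth on~$\tilde{\M}$. We set
\[ D := \nabla - iA \:, \qquad P := D^j D_j + q \]
and consider the Klein-Gordon equation
\beq \label{KG}
(P+m^2)\, \phi = 0 \:.
\eeq
The Cauchy data of~$\phi$ are~$f=(f_0,f_1) = (\phi|_\N, \,D_\nu \phi\: d\mu_\N)$, where~$\nu$ is the future unit normal. We regard~$f_1$ as a density and take~$f$ in the space
\[ \K := H^{\frac{1}{2}}(\N) \oplus H^{-\frac{1}{2}}(\N) \qquad \text{with} \qquad
(f|f') := i \int_\N \big( \overline{f_0}\, f_1' - \overline{f_1}\, f_0' \big) \:. \]
The Hermitian form~$(.|.)$ identifies~$\K$ with its dual. Neither the topological vector space~$\K$ nor this form depends on the metric. The space-time inner product is
\[ \bra \phi | \phi' \ket := \int_\M \overline{\phi}\, \phi'\: d\mu \:, \]
where~$\mu$ is the volume measure. For~$m \in \C$, we let~$E_m f$ be the solution of~\eqref{KG} in~$\M$ with Cauchy data~$f$ (see~\cite{BGP} for the Cauchy problem and for Green's operators).

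\begin{Def} \label{defmfinite}
The space-time~$(\M,g,A,q)$ is {\bf $m$-finite} if it has finite lifetime, if the operators~$E_m : \K \rightarrow L^2(\M)$ are bounded locally uniformly in~$m \in \C$, and if their norms grow at most polynomially for real~$m$.
\end{Def}

The main examples are {\em slabs}. By a slab we mean the region from one leaf up to a later leaf of a smooth foliation of a globally hyperbolic manifold by compact spacelike Cauchy hypersurfaces. We remove the final leaf and take its past as~$\tilde{\M}$. Space-times with a singular end will be considered in Section~\ref{secFRW}.

\begin{Lemma} Every slab is $m$-finite, for any potentials which are smooth up to the final leaf.
\end{Lemma}
\begin{proof}
By compactness, a multiple of the foliation parameter is a function as in Definition~\ref{deflife}. Consider the energy of~$\phi$ on a leaf, i.e.\ the integral of~$|D_\nu \phi|^2 + |D_{\text{tan}} \phi|^2 + (1+|m|^2) |\phi|^2$. Its time derivative is at most~$C$ times the energy, where~$C$ is uniform for real~$m$ and locally uniform for complex~$m$. Thus the time evolution in both directions is bounded on~$H^1 \oplus L^2$, locally uniformly in~$m \in \C$ and by a multiple of~$1+|m|$ for real~$m$. By duality with respect to~$(.|.)$, the same bounds hold on~$L^2 \oplus H^{-1} \supset \K$. Integrating over time gives the claim.
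\end{proof}

For an $m$-finite space-time we define~$E_m^* : L^2(\M) \rightarrow \K$ by~$(E_m^* \phi \,|\, f) = \bra \phi | E_m f \ket$. For real~$m$, the {\bf signature operator} is
\beq \label{Sdef}
\Sig_m := E_m^* E_m \::\: \K \rightarrow \K \:, \qquad \text{so that} \qquad
\bra E_m f \,|\, E_m f' \ket = (f \,|\, \Sig_m f') \:.
\eeq

\section{Reconstruction of Space-Time} \label{secmain}
Throughout, $I \subset \R$ denotes a set of masses which has an accumulation point in~$\R$.

\begin{Thm} \label{thmmain}
Let~$(\M_1, g_1, A_1, q_1)$ and~$(\M_2, g_2, A_2, q_2)$ be $m$-finite space-times whose initial surfaces are the same compact manifold~$\N$. Assume that their signature operators satisfy
\[ \Sig_m^{(1)} = \Sig_m^{(2)} \qquad \text{for all~$m \in I$}\:. \]
Then there are a diffeomorphism~$\Phi : \M_1 \rightarrow \M_2$ and a smooth function~$\kappa : \M_1 \rightarrow {\rm U}(1)$ with~$\Phi|_\N = {\rm id}$ and~$\kappa|_\N = 1$, such that
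\beq \label{conclusion}
g_1 = \Phi^* g_2 \:, \qquad A_1 = \Phi^* A_2 - i \kappa^{-1} d\kappa\:, \qquad q_1 = \Phi^* q_2 \:.
\eeq
\end{Thm} \noindent
Conversely, if~\eqref{conclusion} holds, then~$\phi \mapsto \kappa\, \Phi^* \phi$ maps solutions to solutions and preserves both the Cauchy data and the space-time inner product. The signature operators are therefore a complete invariant. Neither the lifetimes nor the induced metrics on~$\N$ are assumed to agree. Applying the theorem once more with reversed time orientation, one recovers the past of~$\N$ from its own signature operators.

The proof occupies the rest of this section. All constructions before Section~\ref{secproof} refer to a single $m$-finite space-time.

\subsection{The Space-Time Inner Product for Two Different Masses}
For real~$m$ and~$m'$ we set~$\Sig_{m,m'} := E_m^* E_{m'}$. These operators appear to contain more information than~$\Sig_m = \Sig_{m,m}$, but they do not.

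\begin{Prp} \label{prpmixed}
The operators~$\Sig_m$ for~$m \in I$ determine~$\Sig_{m,m'}$ for all~$m,m' \in \R$.
\end{Prp}
\begin{proof}
The family~$E_m$ is locally bounded, and it is holomorphic in~$m$ after restriction to any~$\M_c$. Hence it is holomorphic. Thus~$E_{\overline{m}}^* E_m$ is an entire function of~$m$, and the identity theorem determines~$\Sig_m$ for all real~$m$.

Let~$U_m(c)$ be the time evolution of the Cauchy data from~$\N$ to~$\N_c$. For solutions~$\phi$ and~$\phi'$ of real masses~$m$ and~$m'$,
\[ \nabla^j \big( \overline{\phi}\, D_j \phi' - \overline{D_j \phi}\: \phi' \big) = (m^2-m'^2)\: \overline{\phi}\, \phi' \:. \]
We integrate over~$\M_c$. For~$m=m'$ this shows that~$U_m(c)$ preserves the form~$(.|.)$. For general masses it then gives
\beq \label{green}
U_m(c)^{-1}\, U_{m'}(c) = 1 + i\,(m^2-m'^2)\: E_m^* \,\chi_{\M_c} E_{m'} \:,
\eeq
where~$\chi_{\M_c}$ is the characteristic function. As~$c \nearrow T$, the right side stays bounded and converges strongly to
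\[ C(m,m') := 1 + i\,(m^2-m'^2)\: \Sig_{m,m'} \:. \]
From the left side of~\eqref{green} we see that~$C(m,m')\, C(m',m'') = C(m,m'')$. Differentiating with respect to~$m''$ at~$m''=m'$, we obtain
\[ \partial_{m'} C(m,m') = -2i\, m'\: C(m,m')\: \Sig_{m'} \:, \qquad C(m,m)=1 \:. \]
This linear ODE for bounded operators has a unique solution. It determines~$\Sig_{m,m'}$ for~$m^2 \neq m'^2$, and by continuity for all~$m$ and~$m'$.
\end{proof}

In a slab we can set~$c=T$ in~\eqref{green}. Writing~$U_m=U_m(T)$, we find
\beq \label{delay}
U_m^{-1}\, \partial_m U_m = -2i\, m\, \Sig_m \:.
\eeq
Thus the signature operator is an analogue of the lifetime matrix of scattering theory~\cite{Sm}, with the mass in place of the energy.

\subsection{The Mass as a Momentum in an Extra Dimension}
The manifold~$\tilde{\M} \times \R$ with the metric~$g - ds^2$ is globally hyperbolic, with Cauchy hypersurface~$\N \times \R$. Projecting causal curves to~$\tilde{\M}$ shows that
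\beq \label{causal}
(x,s) \leq (y,s') \qquad \Longrightarrow \qquad x \leq y \quad \text{and} \quad |s-s'| \leq d(x,y) \:.
\eeq
On this manifold we consider the wave operator
\[ L := P - \partial_s^2 \:. \]
By a {\em control} we mean smooth, compactly supported Cauchy data~$f$ on~$\N \times \R$. We let~$u^f$ be the corresponding solution of~$Lu=0$ and define
\[ W f := u^f(\,\cdot\,,0) \in C^\infty(\M) \:. \]
By~\eqref{causal} and the finite lifetime, $u^f$ vanishes on~$\M \times \{s\}$ for large~$|s|$. Its Fourier transform in~$s$ solves~\eqref{KG} with Cauchy data~$\hat{f}(m)$. Hence
\[ W f = \frac{1}{2\pi} \int_\R E_m \hat{f}(m)\: dm \:. \]
Since~$\hat{f}$ decays rapidly, Definition~\ref{defmfinite} implies that this integral converges in~$L^2(\M)$. It follows that
\beq \label{gram}
\bra Wf \,|\, Wf' \ket = \frac{1}{4 \pi^2} \iint_{\R^2} \big( \hat{f}(m) \,\big|\, \Sig_{m,m'}\, \hat{f}'(m') \big) \: dm\, dm' \:.
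\eeq
Moreover, as~$\partial_s$ commutes with~$L$,
\beq \label{inter}
P\, W f = W \partial_s^2 f \:.
\eeq
Finally, {\em every one-jet at a point~$x \in \M$ is the one-jet of~$Wf$ for some control~$f$}. To see this, we prescribe suitable compactly supported Cauchy data on the hypersurface~$\N_{t(x)} \times \R$ and solve backwards in time.

\subsection{Approximate Controllability}
For a smooth, strictly positive function~$a$ on~$\N$ we introduce the open set
\[ \Omega_a := \{ x \in \M \;|\; d(p,x) > a(p) \text{ for some~$p \in \N$} \} \subset \Mo \:. \]
We regard~$L^2(\Omega_a)$ as a subspace of~$L^2(\M)$. The following result is the core of the paper.

\begin{Prp} \label{prpcontrol}
The functions~$Wf$, where~$f$ runs over the controls supported in~$\{ (p,s) \,|\, s>a(p) \}$, form a dense subspace of~$L^2(\Omega_a)$.
\end{Prp}

We prepare the proof with a geometric lemma and a unique continuation theorem. For~$x \in \M$ we set
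\[ h_a(x) := \max \big\{ d(p,x) - a(p) \;\big|\; p \in \N \cap J^-(x) \big\} \:. \]
Then~$\Omega_a = \{h_a>0\}$ and~$h_a \leq T$, and on~$\N$ we have~$h_a=-a$. Since~$\N$ is compact and the causal relation is closed, $h_a$ is upper semicontinuous. In general it is not differentiable. The next lemma, a version of Calabi's trick, takes the place of differentiability.

\begin{Lemma} \label{lemmasupport}
Near every point~$x_0 \in \Mo$ there is a smooth function~$\psi$ with
\[ \psi \leq h_a\:, \qquad \psi(x_0)=h_a(x_0) \qquad \text{and} \qquad g(\nabla \psi, \nabla \psi)=1 \:. \]
\end{Lemma}
\begin{proof}
For two points of a convex neighborhood, we write~$\Gamma(x,y) = g(\xi,\xi)$ with~$\xi=\exp_x^{-1} y$. Let~$p$ attain the maximum in the definition of~$h_a(x_0)$.

We first show that~$d(p,x_0)>0$. Otherwise, $p$ is joined to~$x_0$ by a null geodesic. We choose a point~$y \neq p$ on this geodesic close to~$p$. The function~$\Gamma(\,\cdot\,,y)$ vanishes at~$p$. Its gradient there is a non-zero null vector, which cannot be normal to the spacelike hypersurface~$\N$. Hence there is a smooth curve~$p_\varepsilon$ in~$\N$ with~$p_0=p$ and~$\Gamma(p_\varepsilon,y) \geq \varepsilon$ for small~$\varepsilon>0$. Then~$p_\varepsilon \leq y \leq x_0$ and
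\[ d(p_\varepsilon, x_0) - a(p_\varepsilon) \geq \sqrt{\varepsilon} - a(p) - C \varepsilon > -a(p) \:, \]
contradicting the choice of~$p$.

Thus~$p$ is joined to~$x_0$ by a maximizing timelike geodesic. We now let~$y$ be a point on this geodesic shortly before~$x_0$ and set
\[ \psi(x) := d(p,y) + \sqrt{\Gamma(y,x)} - a(p) \:. \]
This function is smooth near~$x_0$, and its gradient is a unit timelike vector by the Gau{\ss} lemma. The reverse triangle inequality gives~$\psi(x) \leq d(p,x)-a(p) \leq h_a(x)$, with equality at~$x_0$.
\end{proof}

\begin{Thm}[Tataru~\cite{Ta}; see also~\cite{RZ, Ho}] \label{thmucp}
Let~$L$ be a second order differential operator on an open subset of~$\R^k \times \R \ni (x,s)$. Assume that its coefficients are smooth and independent of~$s$, and that its principal symbol~$\ell$ is real. Let~$\Lambda$ be a smooth real function and~$z_0$ a point such that
\begin{itemize}
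\item[(a)] $\ell(z_0, d\Lambda) \neq 0$,
\item[(b)] there is no covector~$(\xi,0) \neq 0$ at~$z_0$ on which both~$\ell$ and the Poisson bracket~$\{\ell, \Lambda\}$ vanish.
\end{itemize}
If a smooth solution of~$Lv=0$ near~$z_0$ vanishes on~$\{\Lambda > \Lambda(z_0)\}$, then it vanishes in a neighborhood of~$z_0$.
\end{Thm} \noindent
The cited theorems ask that the hypersurface be strongly pseudoconvex with respect to the covectors whose $s$-component is zero. Condition~(b) says that there is no real covector to be tested. Condition~(a) says that there is no complex covector~$(\xi,0)+i \lambda\, d\Lambda$ with~$\lambda>0$ to be tested, because on such a covector~$\{\ell,\Lambda\}$ has the imaginary part~$2\lambda\, \ell(d\Lambda)$. We point out that~$\ell$ need not be elliptic on these covectors. It suffices that~$\ell$ is real and independent of~$s$ (this is case~(H) in the account~\cite[Section~1]{LL}).

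\begin{proof}[Proof of Proposition~\ref{prpcontrol}]
If~$f$ is supported in~$\{s>a\}$, then~$Wf$ vanishes outside~$\Omega_a$ by~\eqref{causal}. Let~$\phi \in L^2(\Omega_a)$ be orthogonal to all these functions. We must show that~$\phi=0$.

{\em Step 1: The dual wave.} Let~$G^\wedge$ and~$G^\vee$ be the retarded and advanced Green's operators of~$L$, and let~$\chi \in C^\infty_0(\tilde{\M} \times \R)$. Then~$G^\wedge \chi - G^\vee \chi = u^f$ for some control~$f$, and~$G^\vee \chi$ has compact support in~$\M \times \R$. Hence~$(G^\wedge \chi)(\,\cdot\,,0)$ lies in~$L^2(\M)$, and we can define~$v_0$ by
\[ \int \overline{v_0}\, \chi\: d\mu\, ds := \bra \phi \,|\, (G^\wedge \chi)(\,\cdot\,,0) \ket \:. \]
This is a distribution, being the limit of the distributions obtained by replacing~$\phi$ with~$\chi_{\M_c} \phi$. It is even in~$s$ and satisfies
\beq \label{dual}
L v_0 = \phi(x)\, \delta(s) \:.
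\eeq
By~\eqref{causal}, its support over~$\Mo$ is contained in~$\{|s| \leq T-t(x)\}$.

Suppose that~$\chi$ is supported sufficiently close to a point~$(p,s)$ with~$p \in \N$ and~$s>a(p)$. Then~$G^\vee \chi$ vanishes on~$\M \times \{0\}$, and the above control~$f$ is supported in~$\{s>a\}$. Therefore $\int \overline{v_0} \chi = \bra \phi | Wf \ket = 0$. Thus~$v_0$ vanishes near~$(p,s)$.

Let~$v$ be the convolution of~$v_0$ in the variable~$s$ with a function~$\theta \in C^\infty_0((-1,0))$. Then~$Lv=0$ for~$s>0$. Every point~$(x,s)$ of the set
\[ F := \supp v \cap \big( \M \times (0,\infty) \big) \]
satisfies
\beq \label{Fbounds}
s \leq T-t(x) \quad \text{if~$x \in \Mo$}\:, \qquad\qquad s \leq a(x) \quad \text{if~$x \in \N$}\:.
\eeq
Moreover, due to the convolution, the wave front set of~$v$ contains only covectors of the form~$(\xi,0)$.

{\em Step 2: A maximum principle.} We claim that
\beq \label{claim}
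s + h_a(x) \leq 0 \qquad \text{for all~$(x,s) \in F$}\:.
\eeq
We may assume that~$F$ is not empty. For parameters~$\eta>0$ and~$0<\lambda<1$, consider the upper semicontinuous function
\[ \Lambda(x,s) := s + \eta \log s + \lambda\, h_a(x) \:. \]
Since~$s$ and~$h_a$ are bounded above on~$F$, the coordinate~$s$ is bounded away from zero on each set~$F \cap \{\Lambda \geq \text{const}\}$. By~\eqref{Fbounds}, $t$ is then bounded away from~$T$, so that these sets are compact. Hence~$\Lambda$ attains its maximum on~$F$ at a point~$z_0=(x_0,s_0)$.

Assume that~$x_0 \in \Mo$. With~$\psi$ as in Lemma~\ref{lemmasupport}, we set
\[ \tilde{\Lambda}(x,s) := s + \eta \log s + \lambda\, \psi(x) \:. \]
This smooth function lies below~$\Lambda$ and agrees with it at~$z_0$. Thus, near~$z_0$, the distribution~$v$ vanishes on~$\{\tilde{\Lambda} > \tilde{\Lambda}(z_0)\}$. Up to a sign, the principal symbol of~$L$ is~$\ell(\xi,\sigma) = g^{-1}(\xi,\xi) - \sigma^2$. Therefore
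\[ \ell(z_0, d\tilde{\Lambda}) = \lambda^2 - \Big(1+\frac{\eta}{s_0} \Big)^2 < 0 \:. \]
Moreover, if~$\xi \neq 0$ is a null covector, then
\beq \label{transversal}
\{\ell, \tilde{\Lambda}\}(z_0; \xi, 0) = 2 \lambda\: g^{-1}(\xi, d\psi) \neq 0 \:,
\eeq
because~$d\psi$ is timelike. Hence conditions~(a) and~(b) of Theorem~\ref{thmucp} hold.

It remains to check that~$v$ is smooth near~$z_0$. A covector at~$z_0$ in the wave front set of~$v$ would have the form~$(\xi,0)$ with~$\xi$ null. By~\eqref{transversal}, the bicharacteristic through it enters the open set where~$v$ vanishes. This contradicts the propagation of singularities theorem~\cite{DH}. Thus Theorem~\ref{thmucp} applies and shows that~$z_0 \notin \supp v$, a contradiction.

We conclude that~$x_0 \in \N$. Then~$s_0 \leq a(x_0) = -h_a(x_0)$, and so
\[ \Lambda(x,s) \leq (1-\lambda) \max a + \eta \log \max a \qquad \text{for all~$(x,s) \in F$}\:. \]
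Letting~$\eta \searrow 0$ and~$\lambda \nearrow 1$ gives~\eqref{claim}.

{\em Step 3: Vanishing of the source.} By~\eqref{claim}, $v$ vanishes on~$\Omega_a \times (0,\infty)$. Letting~$\theta$ tend to the $\delta$-distribution, we find that the same is true for~$v_0$. As~$v_0$ is even in~$s$, its support over~$\Omega_a$ lies in~$\{s=0\}$. Locally in~$\Omega_a$ it is therefore a finite sum~$\sum_{j=0}^N c_j(x)\, \delta^{(j)}(s)$ with distributions~$c_j$. Comparing the coefficients of~$\delta^{(N+2)}$ in~\eqref{dual} gives~$c_N=0$, and by induction all~$c_j$ vanish. Now~\eqref{dual} shows that~$\phi=0$ on~$\Omega_a$.
\end{proof}

As the constant function~$a$ decreases to zero, the sets~$\Omega_a$ exhaust~$\Mo$. In particular, the range of~$W$ is dense in~$L^2(\M)$.

\subsection{Representation of Space-Time Points by Distance Functions}
Let~$Y$ be the space of non-negative continuous functions on~$\N$, with the supremum norm. Following the Riemannian construction in~\cite{KKL}, we introduce the continuous mapping
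\[ \Rep : \Mo \rightarrow Y \:, \qquad \Rep(x) = r_x := d(\,\cdot\,,x)|_\N \:. \]
We let~$h(x):=\max r_x>0$ be the time separation from~$\N$ to~$x$. It increases strictly along future-directed timelike curves. Let~$\gamma_p$ be the future-directed unit speed geodesic normal to~$\N$ at~$p$. A longest curve from~$\N$ to~$x$ is a geodesic normal to~$\N$. Hence
\beq \label{normal}
x = \gamma_p(h(x)) \qquad \text{for every maximum point~$p$ of~$r_x$}\:.
\eeq

\begin{Lemma} \label{lemmaembed}
The mapping~$\Rep$ is a homeomorphism of~$\Mo$ onto a relatively open subset of the closure~$\overline{\Rep(\Mo)}$.
\end{Lemma}
\begin{proof}
Suppose that~$r_{x_n} \rightarrow r_y$ with~$y \in \Mo$, and let~$p_n$ be a maximum point of~$r_{x_n}$. Every subsequence of~$(p_n)$ has a subsequence converging to a maximum point~$p$ of~$r_y$, and~$h(x_n) \rightarrow h(y)$. By~\eqref{normal}, the geodesic~$\gamma_p$ exists up to the parameter~$h(y)$, where it reaches~$y$. Since geodesics depend continuously on their initial data, $x_n = \gamma_{p_n}(h(x_n)) \rightarrow y$. Thus~$\Rep$ is injective and has a continuous inverse.

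It also follows that for a compact neighborhood~$K \subset \Mo$ of~$y$, there is an open ball~$B \subset Y$ around~$r_y$ with~$\Rep^{-1}(B) \subset K$. Then~$B \cap \overline{\Rep(\Mo)}$ is contained in the compact set~$\Rep(K) \subset \Rep(\Mo)$.
\end{proof}

\subsection{Construction of the Isometry} \label{secproof}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
We mark the objects of the two space-times with the indices~$1$ and~$2$. The space of controls is the same for both.

{\em Step 1: A unitary operator.} By Proposition~\ref{prpmixed} and~\eqref{gram},
\[ \bra W_1 f \,|\, W_1 f' \ket = \bra W_2 f \,|\, W_2 f' \ket \qquad \text{for all controls~$f,f'$}\:. \]
As~$W_1$ and~$W_2$ have dense range, there is a unitary operator
\[ V : L^2(\M_1) \rightarrow L^2(\M_2) \qquad \text{with} \qquad V W_1 = W_2 \:. \]
By Proposition~\ref{prpcontrol}, it maps~$L^2(\Omega_a^{(1)})$ onto~$L^2(\Omega_a^{(2)})$ for every~$a$.

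For a Borel set~$B \subset Y$, let~$\Pi_i(B)$ be the operator on~$L^2(\M_i)$ of multiplication by the characteristic function of~$\Rep_i^{-1}(B)$. The sets~$B$ with
\beq \label{pvm}
V\, \Pi_1(B) = \Pi_2(B)\, V
\eeq
form a $\sigma$-algebra. It contains the sets~$\{r \in Y \,|\, r \leq a\}$, because their preimages are the complements of the sets~$\Omega_a^{(i)}$. We fix a countable family of smooth positive functions~$a$ which is dense in~$Y$. For~$p \in \N$ and~$c \in \R$, the set~$\{r \,|\, r(p)<c\}$ is the union of the sets~$\{r \leq a\}$ over the members of this family with~$a(p)<c$. Since the point evaluations generate the Borel algebra of~$Y$, the relation~\eqref{pvm} holds for all Borel sets.

{\em Step 2: A homeomorphism of dense open sets.} For open~$B$, the operator~$\Pi_i(B)$ vanishes if and only if~$B$ does not meet~$\Rep_i(\Mo_i)$. Hence~$\Rep_1(\Mo_1)$ and~$\Rep_2(\Mo_2)$ have the same closure~$X$. By Lemma~\ref{lemmaembed}, both sets are open and dense in~$X$, and so is their intersection~$X_0$. The sets~$O_i := \Rep_i^{-1}(X_0)$ are therefore open and dense in~$\Mo_i$, and
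\[ \Phi := \Rep_2^{-1} \circ \Rep_1 \::\: O_1 \rightarrow O_2 \]
is a homeomorphism. By~\eqref{pvm}, for every Borel set~$Z \subset O_1$ and all controls~$f,f'$,
\beq \label{local}
\int_Z \overline{W_1 f'}\; W_1 f\: d\mu_1 = \int_{\Phi(Z)} \overline{W_2 f'}\; W_2 f\: d\mu_2 \:.
\eeq

{\em Step 3: The mapping~$\Phi$ is an isometry.} Let~$x \in O_1$. The controls with~$W_1f(x)=0$ form a proper subspace, as do those with~$W_2 f(\Phi(x))=0$. We choose a control~$f'$ which lies in neither. According to~\eqref{local}, $\Phi$ maps the measure~$|W_1 f'|^2 \mu_1$ to~$|W_2 f'|^2 \mu_2$. Comparing the densities of the two sides of~\eqref{local} with respect to these measures, we obtain near~$x$
\beq \label{ratio}
\frac{W_1 f}{W_1 f'} = \frac{W_2 f}{W_2 f'} \circ \Phi \qquad \text{for all controls~$f$}\:.
\eeq
This holds almost everywhere at first, and then everywhere by continuity. Since~$W_2 f$ realizes every one-jet, the real parts of~$k$ suitable quotients~$W_2 f/W_2 f'$ are local coordinates near~$\Phi(x)$. Thus~\eqref{ratio} shows that~$\Phi$ is smooth. By symmetry, it is a diffeomorphism. It also follows that there is a unique smooth function~$\kappa$ on~$O_1$ without zeros such that
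\beq \label{gauge}
W_1 f = \kappa\; \Phi^* W_2 f \qquad \text{for all controls~$f$}\:.
\eeq

By~\eqref{inter} and~\eqref{gauge}, the differential operator
\[ Q := P_1 - \kappa\, \Phi^*\, P_2\, (\Phi^*)^{-1}\, \kappa^{-1} \]
on~$O_1$ annihilates every function~$W_1 f$. For~$\chi \in C^\infty_0(O_1)$, the function~$Q^* \chi$ is therefore orthogonal to a dense subspace of~$L^2(\M_1)$. Hence~$Q=0$. The principal symbol of~$Q$ gives~$g_1=\Phi^* g_2$. Thus~$\Phi$ preserves the volume, and~\eqref{local} implies that~$|\kappa|=1$. The terms of order one and zero in~$Q$ now give the remaining equations in~\eqref{conclusion} on~$O_1$. Since~$h_2 \circ \Phi = h_1$, the isometry~$\Phi$ preserves the time orientation.

{\em Step 4: No points are missing.} Suppose that~$x \in \Mo_1 \setminus O_1$. As~$O_1$ is dense, there is a future-directed timelike curve from~$x$ to a point of~$O_1$. Let~$x'$ be the last point of this curve which does not lie in~$O_1$. The function~$\Rep_1(x')$ is non-zero and does not belong to~$\Rep_2(\Mo_2)$. Hence it is not a limit of distance functions of points in any of the compact sets~$\{t_2 \leq c\}$. Consequently, $t_2 \circ \Phi$ tends to~$T_2$ as we approach~$x'$ along the curve from the future. But on this part of the curve, $t_2 \circ \Phi$ is smaller than~$T_2$ and increases towards the future by Step~3. This is a contradiction. Thus~$O_1=\Mo_1$, and in the same way~$O_2=\Mo_2$.

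{\em Step 5: The initial surface.} For small~$\sigma \geq 0$, the mappings~$(p,\sigma) \mapsto \gamma^{(i)}_p(\sigma)$ are collar coordinates near~$\N$. By~\eqref{normal} and the inequality~$h \leq t$, the mapping~$\Phi$ is the identity in these coordinates. It therefore extends to a diffeomorphism~$\M_1 \rightarrow \M_2$ which fixes~$\N$. We finally choose a control whose first component equals one on~$\N \times \{0\}$. Then~\eqref{gauge} shows that~$\kappa$ extends smoothly to~$\N$ with the value one.
\end{proof}

\section{Connection to Inverse Spectral and Scattering Theory} \label{secinverse}
We first rephrase the theorem in terms of eigenvalues and eigenfunctions. On a slab, the operator~$E_m$ is compact, because the solutions are bounded in~$C^0 H^{1/2} \cap C^1 H^{-1/2}$. Hence for real~$m$,
\[ k_m := E_m E_m^* \]
is a compact self-adjoint operator on~$L^2(\M)$. By Green's formula, it is~$i$ times the difference of the advanced and retarded Green's operators of~\eqref{KG}. It is thus the scalar analogue of the causal fundamental solution in~\cite{FR}, and up to sign conventions it is the operator diagonalized in~\cite{AAS}. Let~$\lambda_j(m)$ be its non-zero eigenvalues, and let~$u_j(m)$ be corresponding orthonormal eigenfunctions. These are solutions of~\eqref{KG}. We denote their Cauchy data by~$f_j(m)$.

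\begin{Corollary} \label{corspec}
The spectral data~$(\lambda_j(m), f_j(m))_j$ for~$m \in I$ determine a slab and its potentials up to the transformations~\eqref{conclusion}.
\end{Corollary}
\begin{proof}
As~$E_m$ is injective, the kernel of~$k_m$ is the orthogonal complement of the range of~$E_m$, and~$E_m^* u_j = \lambda_j f_j$. Parseval's identity and~\eqref{Sdef} give
\[ (f \,|\, \Sig_m f') = \sum_j \lambda_j^2\: (f | f_j)\, (f_j | f') \:. \]
Now apply Theorem~\ref{thmmain}.
\end{proof}

This is the Lorentzian counterpart of the theorem of Belishev and Kurylev~\cite{BK}. We turn to the time evolution operator~$U_m$ from the initial to the final leaf of a slab.

\begin{Corollary} \label{corevol}
Consider two slabs with the same initial surface. Assume that there is an isomorphism~$J$ between their spaces of final Cauchy data, independent of~$m$, with
\[ U^{(2)}_m = J\, U^{(1)}_m \qquad \text{for all~$m \in I$} \:. \]
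Then the conclusion of Theorem~\ref{thmmain} holds.
\end{Corollary}
\begin{proof}
Both sides are entire in~$m$, so that they agree for all~$m$. The operator~$J$ drops out of~\eqref{delay}. Hence the signature operators agree for all~$m \neq 0$.
\end{proof}

The next corollary concerns scattering in~$\R^k$. Let~$\mathscr{B} := [1,T-1] \times \{|\vec{x}| \leq \varrho\}$ with~$T>2$. We consider smooth Lorentzian metrics on~$\R^k$ for which~$dt$ is timelike and which equal the Minkowski metric outside~$\mathscr{B}$, together with smooth potentials which vanish outside~$\mathscr{B}$. The scattering operator differs from the time evolution from~$t=0$ to~$t=T$ only by factors of the free evolution.

\begin{Corollary} \label{corscatter}
If two such metrics and potentials have the same scattering operators for all~$m \in I$, then they are related by~\eqref{conclusion}, where~$\Phi$ is a diffeomorphism of~$\R^k$, and~$\Phi={\rm id}$ and~$\kappa=1$ outside~$\mathscr{B}$.
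\end{Corollary}
\begin{proof}
We replace space by a flat torus of side length larger than~$2(\varrho+2T+1)$. Up to time~$T$, Cauchy data supported in~$\{|\vec{x}| < \varrho+T+1\}$ evolve on the torus as they do in~$\R^k$. Cauchy data supported outside~$\{|\vec{x}| \leq \varrho+T\}$ never reach~$\mathscr{B}$ and evolve freely. By a partition of unity, the two time evolution operators on the torus agree, and Corollary~\ref{corevol} gives~$\Phi$ and~$\kappa$. On the connected complement of~$\mathscr{B}$, both~$\Phi$ and the identity are isometric embeddings into the second slab. They agree near~$t=0$ by Step~5 above, and hence on the whole complement. There we also have~$d\kappa=0$, and thus~$\kappa=1$. We extend~$\Phi$ and~$\kappa$ trivially to~$\R^k$.
\end{proof}

\section{Example: A Closed Friedmann-Robertson-Walker Universe} \label{secFRW}
To see that Definition~\ref{defmfinite} allows for singularities, we consider the universes of~\cite[Section~5]{FR},
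\[ g = R(\tau)^2 \,\big( d\tau^2 - g_{S^3} \big) \:, \qquad 0<\tau<\pi \:. \]
We assume that~$R$ is smooth and positive on~$(0,\pi)$, piecewise monotone, and tends to zero at both end points. We choose~$\N=\{\tau=\tau_0\}$, so that~$\M$ ends in the big crunch. We set~$A=0$ and let~$q$ be the conformal coupling to scalar curvature, which means that
\[ P = R^{-3}\, \big( \partial_\tau^2 - \Delta_{S^3} + 1 \big)\, R \:. \]

\begin{Prp} This space-time is $m$-finite.
\end{Prp}
\begin{proof}
The proper time~$t=\int_{\tau_0}^\tau R$ is a function as in Definition~\ref{deflife}. For a solution~$\phi$ of~\eqref{KG}, we set~$u=R\phi$. Then
\[ \bra \phi | \phi \ket = \int_{\tau_0}^\pi R(\tau)^2\, \|u(\tau)\|^2_{L^2(S^3)}\: d\tau \:. \]
On an eigenspace of~$1-\Delta_{S^3}$ with eigenvalue~$\lambda^2 \geq 1$, the Klein-Gordon equation becomes
\[ \ddot{u} + \omega^2 u = 0 \qquad \text{with} \qquad \omega^2 = \lambda^2 + m^2 R^2 \:. \]
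Since~$R$ is bounded, Gr\"onwall's inequality for the quantity~$|u|^2 + \lambda^{-2} |\dot{u}|^2$ gives
\beq \label{mode}
|u(\tau)|^2 \leq C(m)\: \big( |u(\tau_0)|^2 + \lambda^{-2}\, |\dot{u}(\tau_0)|^2 \big) \:,
\eeq
where~$C(m)$ is independent of~$\lambda$ and~$\tau$ and locally bounded in~$m \in \C$.

For real~$m$, the energy~$e=|\dot{u}|^2+\omega^2 |u|^2$ satisfies~$\dot{e} = |u|^2\, \partial_\tau \omega^2$. Hence~$e$ is non-increasing where~$R$ decreases, and~$e/\omega^2$ is non-increasing where~$R$ increases. On each of the finitely many intervals of monotonicity, $e$ thus grows at most by the factor~$1+m^2 \sup R^2$. Therefore~\eqref{mode} holds with a polynomial~$C(m)$. Summing over the eigenspaces completes the proof.
\end{proof}

Consequently, any $m$-finite space-time whose signature operators agree with those of this universe on an interval of masses is isometric to it, all the way to the big crunch. The other space-time is not assumed to be homogeneous or isotropic.

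\section{Discussion of Examples and Limitations} \label{secdiscuss}
We first show that Theorem~\ref{thmmain} goes beyond geometric optics. On the product of~$[0,T]$ with a flat torus, consider the metrics
\[ g = dt^2 - R(t)^2\, d\vec{x}^{\,2} \qquad \text{with} \qquad R(t)=1+b(t-t_0) \:. \]
Here~$b \geq 0$ is a non-zero bump function, and~$t_0$ varies in such a way that the bump stays inside~$(0,T)$. A geodesic with conserved momentum~$\vec{\xi}$ and~$g(\dot{\gamma},\dot{\gamma})=\epsilon \in \{0,1\}$ crosses the slab with the spatial displacement and affine length
\[ \int_0^T \frac{\vec{\xi}\; dt}{R^2 \sqrt{\epsilon + |\vec{\xi}|^2/R^2}} \qquad \text{and} \qquad
\int_0^T \frac{dt}{\sqrt{\epsilon + |\vec{\xi}|^2/R^2}} \:, \]
respectively. Neither depends on~$t_0$. Thus timelike and null geodesics cannot tell these slabs apart. But the slabs are not related by an isometry fixing~$\N$, since the curvature sets in at different proper times. By Theorem~\ref{thmmain}, their signature operators differ.

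Next, the set~$I$ in Corollary~\ref{corevol} cannot be replaced by an arbitrary single mass. For conformal coupling and~$m=0$, the time evolution does not change if the metric is multiplied by a positive function which equals one near both boundaries of the slab. Our method gives no information on finite sets of masses, and we have not studied the stability of the reconstruction.

We finally return to the Dirac equation. The argument of Proposition~\ref{prpmixed} applies to the fermionic signature operator as well, with current conservation in place of Green's formula. The problem lies in Step~1 of Section~\ref{secproof}. The space-time inner product of Dirac wave functions is indefinite. Therefore the correspondence~$W_1 f \mapsto W_2 f$ is only an isometry of indefinite inner product spaces, and we do not know that it is bounded. Whether the fermionic signature operators determine every smooth space-time of finite lifetime remains open.

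\end{document}
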